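# Smooth center manifolds for differential equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that differential equations with state-dependent delay have local center manifolds that are as smooth as their coefficients, both at equilibria and for Poincaré maps of periodic orbits. The main tool is an all-orders version of a correction that Krisztin and Walther used to straighten solution manifolds. It also shows that, for smooth equations and large $t$, the time-$t$ map on entire solutions is the restriction of a $C^k$ map on an open subset of a Hilbert space.

## 1. The problem and the results

### 1.1 Setting

Let $C_j=C^j([-r,0],\mathbb R^d)$, with norm $|\cdot|_j$, and let $U\subset C_1$ be open. Consider
$$x'(t)=f(x_t),\qquad x_t(\theta)=x(t+\theta),\qquad f:U\to\mathbb R^d. \tag{1}$$
A *solution on* $[\alpha,\beta]$ is a $C^1$ function on $[\alpha-r,\beta]$ that satisfies (1) on $[\alpha,\beta]$. An *entire* solution is a solution on $\mathbb R$. Throughout, $m\ge2$ and we assume:

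**(H$_m$)** For $1\le j\le m$, the restriction of $f$ to $U\cap C_j$ is of class $C^j$, and $(\phi,v_1,\dots,v_j)\mapsto D^jf(\phi)(v_1,\dots,v_j)$ extends continuously to $(U\cap C_j)\times C_{j-1}^{\,j}$.

This is the usual condition of *mild differentiability*; compare [1, 6, 13]. It holds for equations with finitely many discrete state-dependent delays, possibly nested, and $C^m$ coefficients. Indeed, the $j$th derivative of $(\phi,s)\mapsto\phi(s)$ involves $j$ derivatives of $\phi$, but only $j-1$ derivatives of the increments.

Walther [16] proved that (1) generates a continuous semiflow with $C^1$ solution operators on the solution manifold
$$X_f=\{\phi\in U:\phi'(0)=f(\phi)\}.$$

### 1.2 Previous results

At equilibria, center manifolds of class $C^1$ are due to Krisztin [7]; see also [5], and Stumpf [14] for center-unstable manifolds. Krisztin [6] proved higher smoothness of *unstable* manifolds of equilibria. Sieber [12] reduced periodic boundary value problems to smooth finite-dimensional equations, and Hartung [4] obtained second-order differentiability with respect to parameters. Smooth center manifolds at periodic orbits are known for constant delays [11].

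The standard proofs of higher smoothness do not apply to (1). In general, neither $X_f$ nor local stable manifolds in $X_f$ are of class $C^2$ [9].

Whether center manifolds have higher smoothness is stated as an open problem by Sieber [13]. It is the missing step in justifying normal form computations for (1); see also [2] and [8, §2.2]. According to [8, 13], Krisztin reported provisional results in 2006 that extend the method of [6] to center manifolds of equilibria. Both sources regard the question as unresolved, and I know of no published proof.

### 1.3 New results

Suppose first that $f(0)=0$, and let $L:C_0\to\mathbb R^d$ be the extension of $Df(0)$. Let $H_c$ be the real generalized eigenspace of $y'=Ly_t$ for the characteristic roots on the imaginary axis. Let $P_c:C_0\to H_c$ be the spectral projection.

**Theorem 1 (equilibria).** There are an open neighborhood $V$ of $0$ in $H_c$, a map $w:V\to X_f$, and a neighborhood $\mathcal N$ of $0$ in $C_1$ with the following properties.

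1. $P_cw(\xi)=\xi$, $w(0)=0$ and $Dw(0)\xi=\xi$. For $1\le a\le m$, the map $w:V\to C_{m+1-a}$ is of class $C^a$. In particular, $w(V)$ is a $C^m$ submanifold of $C_1$.
2. The vector field $g(\xi)=P_c[w(\xi)']$ is of class $C^m$. For every solution of $\dot\xi=g(\xi)$ in $V$, there is a solution of (1) with $x_t=w(\xi(t))$.
3. Every entire solution with all segments in $\mathcal N$ has all segments in $w(V)$.
4. If no characteristic root has positive real part, there are $C,\gamma>0$ such that $\operatorname{dist}_{C_1}(x_t,w(V))\le Ce^{-\gamma t}$ for every solution on $[0,t]$ with segments in $\mathcal N$.

Next let $p$ be a nonconstant periodic solution, and let $T>r$ be a period, not necessarily minimal. Choose a bounded linear functional $\lambda$ on $C_0$ with $\lambda(p_0')=1$. Set
$$H=\ker\lambda,\qquad \Sigma=X_f\cap(p_0+H).$$
Let $\Pi$ be the Poincaré map on $\Sigma$ near $p_0$, with return time near $T$.

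Define $\mathcal M:H\to H$ by $\mathcal Mv=y_T-\lambda(y_T)p_0'$, where $y'=Df(p_t)y_t$ and $y_0=v$. This operator is compact. In this setting, $H_c$ and $P_c$ denote its spectral subspace and projection for the unit circle.

**Theorem 2 (periodic orbits).** There are an open neighborhood $V$ of $0$ in $H_c$ and a map $w:V\to\Sigma$ with the following properties.

1. $P_c(w(\xi)-p_0)=\xi$, $w(0)=p_0$ and $Dw(0)\xi=\xi$. For $1\le a\le m$, the map $w:V\to C_{m+1-a}$ is of class $C^a$.
2. Near $0$ we have $\Pi\circ w=w\circ R$, where $R$ is of class $C^m$ and $DR(0)=\mathcal M|_{H_c}$.
3. Every two-sided orbit of $\Pi$ that stays sufficiently close to $p_0$ in $C_1$ lies in $w(V)$.

The order $m$ is optimal already for ordinary differential equations.

Parameters are included by appending $\mu'=0$ and assuming (H$_m$) for the enlarged system. The value $\mu(0)$ is conserved by the linearization, so it factors through $P_c$ and can be used as part of the coordinates on $H_c$. One obtains a $C^m$ family of finite-dimensional vector fields or maps. The classical local bifurcation theorems, such as those of Bogdanov–Takens and Neimark–Sacker, apply to this family under their usual hypotheses.

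Both theorems rest on a third. Fix $\varepsilon>0$, put $h=r+\varepsilon$ and $E_j=C^j([-h,0],\mathbb R^d)$, and write $x^t$ for the *long segment* $x(t+\cdot)|_{[-h,0]}$.

**Theorem 3 (smooth extension).** For each $T_*>0$ there are an open set $\Omega\subset E_1$ and a map $\Phi:[0,T_*]\times\Omega\to E_1$ with the following properties.

1. For each $\phi\in\Omega$, we have $\Phi(t,\phi)=x^t$ for a function $x$ that solves (1) on $[0,T_*]$.
2. If $x$ is a solution on $[-\varepsilon,T_*]$, then $x^0\in\Omega$ and $\Phi(t,x^0)=x^t$.
3. For integers $1\le a\le s\le m$ and $1\le l\le m+1-s$, the map
$$\Phi:(lr+\varepsilon,T_*)\times(\Omega\cap E_s)\to E_{s+l-a}$$
is of class $C^a$. On this domain, $D_\phi\Phi(t,\phi)$ extends to a bounded operator $E_{s-1}\to E_{s+l-1}$.

For example, let $m\ge2k$ and take $s=a=k$, $l=k+1$. Since $E_{k+1}\subset W^{k+1,2}\subset E_k$, and the second inclusion is compact, we get the following.

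**Corollary.** If $m\ge 2k$ and $t>(k+1)r+\varepsilon$, the time-$t$ map on long segments of entire solutions extends to a $C^k$ map, with compact derivative, from an open subset of the Hilbert space $W^{k+1,2}(-h,0)$ into that space.

### 1.4 The idea

Krisztin and Walther [10] straighten $X_f$ by adding multiples of functions $\psi$ that have $\psi'(0)=1$ and small supremum norm. This changes $\phi'(0)$ by a prescribed amount and barely changes the values of $\phi$. Thus
$$\phi\mapsto\phi+\big(f(\phi)-\phi'(0)\big)\psi$$
nearly repairs the first compatibility condition at $0$.

Higher smoothness requires further compatibility conditions, and these involve derivatives that $\phi$ need not have. We therefore take $\psi'=1$ near $0$ and let the coefficient of the correction vary with time:
$$x'(t)=\phi'(t)+\big(f(x_t)-\phi'(t)\big)\psi'(t).$$
This repairs all compatibility conditions at once, by a single map defined on an open subset of $E_1$.

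## 2. Calculus with loss of derivatives

**Lemma 4.** Let $Y'\subset Y$ be Banach spaces. Let $\mathcal A(z)$ be $j$-linear maps from $Y^j$ to a Banach space, with $z$ in a metric space and $(z,y)\mapsto\mathcal A(z)y$ continuous.

(a) If the inclusion $Y'\subset Y$ is compact, then $z\mapsto\mathcal A(z)|_{(Y')^j}$ is norm continuous.

(b) Let $z$ be real, and suppose that $z\mapsto\mathcal A(z)y$ is differentiable for each $y\in(Y')^j$. If $y_i(z)\in Y'$ are differentiable as curves in $Y$, then $\mathcal A(z)(y_1(z),\dots,y_j(z))$ is differentiable and the product rule holds.

*Proof.* For (a), joint continuity gives convergence that is uniform on compact sets of $y$. For (b), write the increment as
$$[\mathcal A(z')-\mathcal A(z)]\,y(z)+[\mathcal A(z')y(z')-\mathcal A(z')y(z)].$$
Telescope the second bracket, divide by $z'-z$, and use joint continuity. ∎

For $J=[\alpha,\beta]$, let $Y_j=C^j([\alpha-r,\beta],\mathbb R^d)$. Let $\mathcal U\subset Y_1$ be the open set of $x$ with $x_t\in U$ for all $t\in J$. Define
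$$F_j(x)(y_1,\dots,y_j)(t)=D^jf(x_t)\big((y_1)_t,\dots,(y_j)_t\big),\qquad t\in J,$$
so that $F_0(x)(t)=f(x_t)$. A version of the next lemma for periodic functions is in [1].

**Lemma 5.** Let $j,b\ge0$.

(a) If $1\le j+b\le m$, then $F_j:(\mathcal U\cap Y_{j+b})\times Y_{j+b-1}^{\,j}\to C^b(J)$ is continuous.

(b) Let $j+b<m$. Suppose that the curve $x(\sigma)\in\mathcal U$ is continuous in $Y_{j+b+1}$ and differentiable in $Y_{j+b}$. Suppose that the curves $y_i(\sigma)\in Y_{j+b}$ are differentiable in $Y_{j+b-1}$. Then, in $C^b(J)$,
$$\frac d{d\sigma}F_j(x)(y)=F_{j+1}(x)(\dot x,y)+\sum_iF_j(x)(y_1,\dots,\dot y_i,\dots,y_j).$$

*Proof.* Let $j<m$, let the segment from $\phi$ to $\tilde\phi$ lie in $U\cap C_{j+1}$, and let $v\in C_j^{\,j}$. Then
$$D^jf(\tilde\phi)v-D^jf(\phi)v=\int_0^1D^{j+1}f\big(\phi+s(\tilde\phi-\phi)\big)(\tilde\phi-\phi,v)\,ds. \tag{2}$$
This is ordinary calculus for $v\in C_{j+1}^{\,j}$, and it follows in general by density. Consequently, if $\phi(\sigma)$ is continuous in $C_{j+1}$ and differentiable in $C_j$, then $D^jf(\phi(\sigma))v$ has derivative $D^{j+1}f(\phi)(\dot\phi,v)$.

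For $b=0$, assertion (a) follows from (H$_m$) and the compactness of $J$. For $b\ge1$, apply the preceding observation and Lemma 4(b) to the curves $t\mapsto x_t$ and $t\mapsto(y_i)_t$. This gives
$$\big(F_j(x)(y)\big)'=F_{j+1}(x)(x',y)+\sum_iF_j(x)(y_1,\dots,y_i',\dots,y_j).$$
Induction on $b$ proves (a).

By (a), the identity for $F_j$ obtained pointwise from (2) holds in $C^b(J)$. Divide it by the increment of $\sigma$ and use Lemma 4(b) to obtain (b). ∎

We record two consequences. Lemmas 4(a) and 5 show that
$$F_0:\mathcal U\cap Y_b\to C^{b-1}(J)\ \text{ is of class } C^1\qquad(1\le b\le m). \tag{3}$$
Repeated use of $x'=F_0(x)$ and Lemma 5(a) gives:

**(R)** A solution on $[\alpha,\beta]$ is $C^{m+1}$ on $[\alpha+(m-1)r,\beta]$. This restriction depends continuously, in the $C^{m+1}$ norm, on the solution in the $C^1$ norm.

## 3. Proof of Theorem 3

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-\varepsilon/2]$ and $\chi=1$ on $[-\varepsilon/4,\infty)$. Take $J=[-\varepsilon,T_*]$, so that $Y_j=C^j([-h,T_*])$. For $\phi\in E_1$ we seek $x\in\mathcal U$ with
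$$x'(t)=(1-\chi(t))\phi'(t)+\chi(t)f(x_t),\qquad x(-h)=\phi(-h). \tag{4}$$
Products are taken to be zero wherever the cutoff factor vanishes. Equivalently,
$$x=A\phi+KF_0(x), \tag{5}$$
where
$$A\phi(t)=(1-\chi(t))\phi(t)+\int_{-h}^t\chi'\phi,\qquad Ky(t)=\int_{-h}^t\chi y.$$
The operators $A:E_j\to Y_j$ and $K:C^j(J)\to Y_{j+1}$ are bounded for **every** $j\ge0$. This is the gain from the correction: for the ordinary initial value problem, the corresponding operators create a corner at $t=0$.

### Step 1: existence and uniqueness

By (H$_m$) and linearity, $|Df(\phi)v|\le c|v|_0$ for all $\phi$ near any given compact subset of $U$. By (2) and Gronwall's inequality, (4) has at most one solution on each initial subinterval of $[-h,T_*]$.

The same bound gives
$$|KF_1(x)y(t)|\le c\int_{-h}^t\max_{[-h,s]}|y|\,ds.$$
Hence $M(x)=(\mathrm{id}-KF_1(x))^{-1}$ exists on $Y_0$, with norm locally bounded in $x\in\mathcal U$. Moreover, for $0\le b\le m$,
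$$(x,y)\mapsto M(x)y\ \text{ is continuous from }(\mathcal U\cap Y_{\max(b,1)})\times Y_b\text{ to }Y_b. \tag{6}$$
For $b=0$ this follows from
$$M(\tilde x)\tilde y-M(x)y=M(\tilde x)\big[\tilde y-y+K(F_1(\tilde x)-F_1(x))M(x)y\big].$$
For larger $b$, use $M(x)y=y+KF_1(x)M(x)y$ and Lemma 5(a) repeatedly.

Let $\Omega$ be the set of $\phi$ for which (5) has a solution $x(\phi)$. By (3), (6) and the implicit function theorem, $\Omega$ is open and $x:\Omega\to Y_1$ is $C^1$, with derivative $M(x)A$.

Set $\Phi(t,\phi)=x(\phi)^t$. Assertion 1 holds because $\chi=1$ for $t\ge0$. Assertion 2 holds because a solution on $[-\varepsilon,T_*]$ satisfies (4) with $\phi=x^0$.

### Step 2: candidates for the derivatives

Given directions $v_1,v_2,\dots$, define $X_I$ for finite index sets $I$ by
$$X_\emptyset=x=x(\phi),\qquad X_{\{i\}}=M(x)Av_i,$$
and, for $|I|\ge2$,
$$X_I=M(x)K\sum_{|\pi|\ge2}F_{|\pi|}(x)\big((X_B)_{B\in\pi}\big). \tag{7}$$
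Here $\pi$ runs over the partitions of $I$, and $|\pi|$ is the number of blocks. If $|I|=q$ and $|\pi|=j$, every block satisfies
$$|B|\le q-j+1. \tag{8}$$

We claim that for $1\le s\le m$ and $q=|I|\le s$,
$$X_I:(\Omega\cap E_s)\times E_{s-1}^{\,q}\to Y_{s-q}\quad\text{is continuous}. \tag{9}$$
For $q=0$, use (5) and Lemma 5(a) repeatedly. For $q=1$, use (6). For $q\ge2$, put $b=s-q$. By induction and (8), each $X_B$ in a term with $j$ blocks is continuous into $Y_{j+b-1}$. Lemma 5(a) and (6) then give (9).

By construction, $X_I$ is multilinear in the directions.

### Step 3: the candidates are the derivatives

Let $\phi$ and all $v_i$ be $C^\infty$. Let $q=|I|<m$ and $k\notin I$, and replace $\phi$ by $\phi+\sigma v_k$. We claim that
$$\frac d{d\sigma}X_I=X_{I\cup\{k\}}\quad\text{in }Y_{m-q-1}. \tag{10}$$

For $q=0$, Step 1 gives differentiability in $Y_1$. Equation (5) and Lemma 5(b) improve this one level at a time.

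Let $q\ge1$ and $b=m-q-1$. Write $X_I=KF_1(x)X_I+z_I$, where $z_I=Av_i$ if $I=\{i\}$, and otherwise $z_I$ is $K$ applied to the sum in (7). In a term with $j$ blocks, each $X_B$ lies in $Y_{j+b}$ and is differentiable in $Y_{j+b-1}$, by (8), (9) and induction. So Lemma 5(b) applies to $z_I$. It also applies to $F_1(x(\sigma))X_I(0)$, since $X_I(0)\in Y_{b+1}$.

Let $\Delta$ denote the difference quotient at $\sigma=0$. Then
$$\Delta X_I=M(x(\sigma))\big[K\,(\Delta F_1(x))X_I(0)+\Delta z_I\big].$$
By (6), this converges in $Y_b$. Each partition of $I\cup\{k\}$ arises exactly once from a partition of $I$, either by adding the block $\{k\}$ or by adding $k$ to an existing block. Hence the limit is $X_{I\cup\{k\}}$.

Now let $q<s\le m$. By (9), (10) and density,
$$X_I(\phi+v_k)-X_I(\phi)=\int_0^1X_{I\cup\{k\}}(\phi+\sigma v_k)\,d\sigma \tag{11}$$
for all data in $E_s$ for which the segment lies in $\Omega$.

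### Step 4: smoothing

Fix $s$. We claim that for $0\le l\le m+1-s$ and $q=|I|\le s$,
$$X_I:(\Omega\cap E_s)\times E_{s-1}^{\,q}\to C^{s+l-q}\big([(l-1)r,T_*]\big)\quad\text{is continuous}, \tag{12}$$
as long as $(l-1)r<T_*$. The case $l=0$ follows from (9).

Assume (12) for some $l$ with $s+l\le m$. On $[lr,T_*]$ we have $x'=F_0(x)$ and, for $q\ge1$,
$$X_I'=\sum_\pi F_{|\pi|}(x)\big((X_B)_{B\in\pi}\big),$$
where the sum now includes the partition with one block. Put $b=s+l-q$. In a term with $j$ blocks we have $j+b\le s+l\le m$. On $[(l-1)r,T_*]$, the function $x$ is continuous into $C^{j+b}$, and by (8) each $X_B$ is continuous into $C^{j+b-1}$. By Lemma 5(a), $X_I'$ is continuous into $C^b([lr,T_*])$. This is (12) for $l+1$.

### Step 5: Fréchet differentiability

Let $t>lr+\varepsilon$, so that $[t-h,t]\subset[(l-1)r,T_*]$. For $i+q\le a$ and $|I|=q$, consider the long segment $(X_I^{(i)})^t$ of the $i$th time derivative of $X_I$.

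By (12), it is continuous into $E_{s+l-a}$, jointly in $t$, in $\phi\in\Omega\cap E_s$, and in the directions in $E_{s-1}$. The inclusion $E_s\subset E_{s-1}$ is compact. By Lemma 4(a), this segment therefore defines a $q$-linear map on $E_s$ that is norm continuous in $(t,\phi)$.

By (11) and the fundamental theorem of calculus in $t$, these maps are the partial derivatives $\partial_t^iD_\phi^q\Phi$. Hence $\Phi$ is of class $C^a$. The extension of $D_\phi\Phi$ is the case $q=1$ of (12). ∎

## 4. Center manifolds for maps that lose derivatives

The Corollary uses $2k$ derivatives of $f$ to produce a $C^k$ map. To avoid this loss, we work on all levels of regularity at once. We use the Lyapunov–Perron method with a range of exponential weights, as in Vanderbauwhede and van Gils [15].

Let $Z_0\supset\dots\supset Z_m$ be Banach spaces with compact inclusions. Let $\Lambda$ be a linear operator that is bounded from $Z_{b-1}$ to $Z_b$ for $1\le b\le m$. Then $\Lambda$ is compact on each $Z_b$, and its generalized eigenvectors for nonzero eigenvalues lie in $Z_m$. Its nonzero spectrum and the associated spectral projections are therefore the same on all levels.

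Let $P$ be the spectral projection for the unit circle, and set
$$Q=\mathrm{id}-P,\qquad Z_c=PZ_0,\qquad \mathcal T=\{y\in Z_m:|Qy|_m\le1\}.$$

**Proposition 6.** There is $\kappa>0$ with the following property. Let $O\subset Z_1$ be an open set containing $\mathcal T$, and let $G:O\to Z_1$ satisfy:

* **(G1)** $G:O\cap Z_{a+b-1}\to Z_b$ is $C^a$ whenever $a,b\ge1$ and $a+b\le m+1$.
* **(G2)** $G(0)=0$ and $DG(0)=0$. On $\mathcal T$ we have $|G|_m\le\kappa$ and $\|DG\|_{\mathcal L(Z_b)}\le\kappa$ for $1\le b\le m$.
* **(G3)** For some $N$, the map $G$ vanishes on a $Z_1$-neighborhood of $\{y\in\mathcal T:|Py|_m\ge N\}$.

Then for each $\xi\in Z_c$ there is exactly one orbit $(u_n(\xi))_{n\in\mathbb Z}$ of $\Lambda+G$ in $\mathcal T$ with $Pu_0=\xi$. Each $u_n:Z_c\to Z_{m+1-a}$ is $C^a$ for $1\le a\le m$. Moreover, $u_n(0)=0$ and $Du_n(0)\xi=\Lambda^n\xi$.

*Proof.* **Existence.** Choose $\eta>0$ so that every spectral value $z$ with $e^{-(m+1)\eta}\le|z|\le e^{(m+1)\eta}$ has $|z|=1$. Let $\ell_i(Z_b)$ be the space of two-sided sequences with finite norm $\sup_ne^{-i\eta|n|}|y_n|_b$.

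For $1\le i\le m+1$ and $y\in\ell_i(Z_b)$, the problem
$$u_{n+1}=\Lambda u_n+y_n,\qquad Pu_0=\xi$$
has exactly one solution $u=S\xi+\Gamma y$ in $\ell_i(Z_b)$. Here $(S\xi)_n=\Lambda^n\xi$. The center part of $\Gamma y$ is obtained by recursion from $n=0$, and
$$Q(\Gamma y)_n=\sum_{k<n}\Lambda^{n-1-k}P_sy_k-\sum_{k\ge n}\Lambda^{n-1-k}P_uy_k,$$
with $P_s$ and $P_u$ the stable and unstable projections.

Let $c$ bound the norms of $\Gamma$ on all these spaces, and also the norm of $Q\Gamma$ on bounded sequences in $Z_m$. Set $\kappa=1/(2c)$.

The map $u\mapsto S\xi+\Gamma G(u)$ is a contraction of the closed set of $\mathcal T$-valued sequences in $\ell_1(Z_m)$. Every orbit in $\mathcal T$ grows at most polynomially, because $G$ is bounded, and so it belongs to this set. This proves existence, uniqueness, and the estimates
$$|Qu_n|_m\le c\sup_{\mathcal T}|G|_m,\qquad \operatorname{Lip}\big(u:Z_c\to\ell_1(Z_m)\big)\le2\|S\|. \tag{13}$$

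By uniqueness, $u_n(\xi)=u_0(Pu_n(\xi))$. So either $u_n(\xi)$ lies in the compact set $u_0(\{|\xi|_m\le N\})\subset Z_m$, or $G$ vanishes near $u_n(\xi)$. Consequently, **all derivatives in (G1) are bounded at the points $u_n(\xi)$, uniformly in $n$ and $\xi$.**

**A convergence principle.** Say that a family *converges boundedly* in $\ell_i(Z_b)$ if it is bounded there and converges termwise. Such a family converges in the norm of $\ell_{i+1}(Z_b)$.

Let $1\le i\le m$. Suppose that $y(\sigma)\to y$ boundedly in $\ell_i(Z_b)$. Suppose that the operators $\mathcal A_n(\sigma)\in\mathcal L(Z_b)$ have norm at most $\kappa$ and converge in norm to $\mathcal A_n$ for each $n$. Then
$$\Gamma y(\sigma)\to\Gamma y,\qquad(\mathrm{id}-\Gamma\mathcal A(\sigma))^{-1}y(\sigma)\to v:=(\mathrm{id}-\Gamma\mathcal A)^{-1}y \tag{14}$$
boundedly in $\ell_i(Z_b)$.

The first statement follows from the boundedness of $\Gamma$ on $\ell_i$ and $\ell_{i+1}$. For the second, the inverses have norm at most $2$ on both spaces, and the difference equals
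$$(\mathrm{id}-\Gamma\mathcal A(\sigma))^{-1}\big[y(\sigma)-y+\Gamma(\mathcal A(\sigma)-\mathcal A)v\big].$$
This tends to zero in $\ell_{i+1}(Z_b)$.

**Smoothness.** Let $\partial_I$ denote a product of $q=|I|$ labelled partial derivatives in $\xi$. We prove the following by induction on $q\le m$. Each $u_n$ is $C^q$ into $Z_{m+1-q}$, the bound
$$|\partial_Iu_n|_{m+1-q}\le Ce^{q\eta|n|}$$
holds uniformly in $\xi$, and
$$\partial_Iu_{n+1}=(\Lambda+DG(u_n))\,\partial_Iu_n+R_{I,n}, \tag{15}$$
where
$$R_{I,n}=\sum_{|\pi|\ge2}D^{|\pi|}G(u_n)\big((\partial_Bu_n)_{B\in\pi}\big).$$

Let $q=1$. The difference quotient in a direction $e$ is $(\mathrm{id}-\Gamma\mathcal A(\sigma))^{-1}Se$, where $\mathcal A_n(\sigma)$ is the average of $DG$ over the segment from $u_n(\xi)$ to $u_n(\xi+\sigma e)$. Apply (14) with $b=m$ and $i=1$. It gives the derivative $(\mathrm{id}-\Gamma DG(u))^{-1}Se$, and a second application gives termwise continuity in $\xi$. At $\xi=0$ the derivative is $Se$.

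Suppose the claim holds up to order $q<m$. Put $b=m-q$ and $v=\partial_Iu$. Let $I'$ be $I$ with one more derivative, in the direction $e$. Set
$$\mathcal A_n(\sigma)=DG(u_n(\xi+\sigma e)),\qquad k_n(\sigma)=\mathcal A_n(\sigma)v_n(\xi)+R_{I,n}(\xi+\sigma e).$$
Since $Pv_0$ does not depend on $\xi$, equation (15) gives
$$\Delta v=(\mathrm{id}-\Gamma\mathcal A(\sigma))^{-1}\Gamma\,\Delta k\quad\text{in }\ell_{q+1}(Z_b).$$

Consider a term of $k_n$ containing $D^jG$, where $1\le j\le q$. By (8) and induction, its arguments lie in $Z_{j+b}$ and are differentiable in $Z_{j+b-1}$. (For $j=1$ the argument is constant.) By (G1), as a map into $Z_b$, $G$ is $C^j$ on $Z_{j+b-1}$ and $C^{j+1}$ on $Z_{j+b}$. Also, $u_n$ is $C^1$ into $Z_m\subset Z_{j+b}$.

Lemma 4(b) therefore shows that $k_n$ is differentiable in $Z_b$, with $\dot k_n(0)=R_{I',n}$. The uniform bounds above give
$$|\dot k_n(\sigma)|_b\le Ce^{(q+1)\eta|n|}.$$
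Thus $\Delta k\to R_{I'}$ boundedly in $\ell_{q+1}(Z_b)$. By (14),
$$\partial_{I'}u=(\mathrm{id}-\Gamma DG(u))^{-1}\Gamma R_{I'}.$$
This gives (15) and the required bound at order $q+1$.

Finally, in a term of $R_{I',n}$ with $j$ blocks, the arguments are continuous into $Z_{j+b-1}$. So $R_{I',n}$ is continuous into $Z_b$, and by (14) so is $\partial_{I'}u_n$. This completes the induction. ∎

## 5. Proof of Theorem 2

Choose $\varepsilon$ with $h=r+\varepsilon<T$, and take $T_*=T+1$. Let $\operatorname{res}$ denote restriction from $[-h,0]$ to $[-r,0]$. Write $\lambda$ also for $\lambda\circ\operatorname{res}$, and put $Z_b=E_b\cap\ker\lambda$. By (R), $p$ is $C^{m+1}$.

**The extended Poincaré map.** By Theorem 3 and the implicit function theorem, the equation
$$\lambda\big(\Phi(\tau,p^0+y)-p^0\big)=0$$
defines $\tau(y)$ near $T$ for $y$ in an open neighborhood $O$ of $0$ in $Z_1$. We take $O$ so small that the $\tau$-derivative of the left side is nonzero at each $(\tau(y),y)$. The same theorems then show that $\tau$ is $C^s$ on $O\cap Z_s$ for $s\le m$.

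By Theorem 3 with $l=1$, the map
$$\Psi(y)=\Phi(\tau(y),p^0+y)-p^0$$
satisfies (G1). Its derivative at $0$ is
$$\Lambda=\Theta\,D_\phi\Phi(T,p^0),\qquad \Theta v=v-\lambda(v)(p')^0,$$
and it extends boundedly from $Z_{b-1}$ to $Z_b$ for $1\le b\le m$.

**The spectrum is unchanged.** Let $\mathcal R\subset Z_1$ consist of the functions that satisfy $y'=Df(p_t)y_t$ on $[-\varepsilon,0]$. Then $\Lambda Z_1\subset\mathcal R$. So $\mathcal R$ contains all generalized eigenvectors of $\Lambda$ for nonzero eigenvalues, after complexification.

Define $\widetilde{\mathcal M}:H\to\mathcal R$ by $\widetilde{\mathcal M}v=\Theta y^T$, where $y$ solves the variational equation with $y_0=v$. For data in $\mathcal R$, the linearization of (4) produces the ordinary solution of the variational equation. Hence
$$\operatorname{res}\circ\widetilde{\mathcal M}=\mathcal M,\qquad\widetilde{\mathcal M}\circ\operatorname{res}=\Lambda\ \text{ on }\mathcal R. \tag{16}$$
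It follows that $\Lambda$ and $\mathcal M$ have the same nonzero eigenvalues, and that $\operatorname{res}$ is an isomorphism between the corresponding generalized eigenspaces. In particular, $\operatorname{res}:Z_c\to H_c$ is an isomorphism that conjugates $\Lambda$ to $\mathcal M$.

**The manifold.** Let $\rho$ be a smooth compactly supported function on $Z_c$ that equals $1$ near $0$. Define
$$G_\delta(y)=\rho(Py)\big(\delta^{-1}\Psi(\delta y)-\Lambda y\big)$$
on $\delta^{-1}O$, and define it to be zero wherever $Py\notin\operatorname{supp}\rho$.

The set $\{y\in\mathcal T:Py\in\operatorname{supp}\rho\}$ is bounded in $Z_m$, and $\Psi$ is $C^1$ on each level $Z_b$ with $b\ge1$. So for small $\delta>0$, the map $G_\delta$ satisfies (G1)–(G3). Fix such a $\delta$, let $u_n$ be given by Proposition 6, and put
$$\hat w(\zeta)=p_0+\delta\operatorname{res}u_0(\zeta).$$

For small $\zeta$, the cutoff equals $1$ at $u_{-1}(\zeta)$ and at $u_0(\zeta)$. Thus $p^0+\delta u_0(\zeta)$ is a value of $\Phi$ at a time greater than $h$, and so it satisfies (1) on $[-\varepsilon,0]$. By uniqueness, (4) continues it as a true solution. Hence
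$$\hat w(\zeta)\in\Sigma,\qquad\Pi(\hat w(\zeta))=\hat w(Pu_1(\zeta)).$$

By (16), the map $\zeta\mapsto\xi=P_c(\hat w(\zeta)-p_0)$ is a local $C^m$ diffeomorphism. Setting $w(\xi)=\hat w(\zeta)$ gives assertions 1 and 2.

A two-sided orbit of $\Pi$ near $p_0$ gives an entire solution $x$ with return times $t_n$. By continuity of the semiflow, $x(t_n+\cdot)$ is $C^1$-close to $p$ on any fixed compact interval, uniformly in $n$. By (R), the vectors $(x^{t_n}-p^0)/\delta$ are uniformly small in $Z_m$ when the orbit is close enough to $p_0$. They then form an orbit of $\Lambda+G_\delta$ in $\mathcal T$. Uniqueness in Proposition 6 gives assertion 3. ∎

## 6. Proof of Theorem 1

Here we need invariance for all times, so we cut off the equation itself. Fix $T>h$, and take $T_*=T+1$ and $Z_b=E_b$.

**The linear problem.** Put $M_0=M(0)$. The solution of (4) for the linear equation is $M_0A\phi$. Set
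$$\Lambda_t\phi=(M_0A\phi)^t,\qquad\Lambda=\Lambda_T=D_\phi\Phi(T,0).$$
By Theorem 3, $\Lambda$ satisfies the assumptions of Section 4.

The argument for (16) applies with $H=C_0$, with $\Theta=\mathrm{id}$, and with $\mathcal M$ the time-$T$ map of $y'=Ly_t$. By the linear theory [3, Ch. 7], $\operatorname{res}:Z_c\to H_c$ is thus an isomorphism, and $Z_c$ consists of the long segments of exponential polynomial solutions with imaginary exponents. For $\zeta\in Z_c$, the function $M_0A\zeta$ is that exponential polynomial. In particular, $\Lambda_tZ_c\subset Z_c$.

A nonzero exponential polynomial cannot vanish on an interval. By compactness, there is $c_0>0$ with
$$\|(M_0A\zeta)_t\|_{L^2}\ge c_0|\zeta|_m\qquad(\zeta\in Z_c,\ t\in J).$$
Since $M_0AQ$ is bounded on $\mathcal T$, there is $N$ such that
$$\|(M_0A\phi)_t\|_{L^2}\ge2\qquad(\phi\in\mathcal T,\ |P\phi|_m\ge N,\ t\in J). \tag{17}$$

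**The cutoff.** Let $\rho(\phi)=\rho_0(\|\phi\|_{L^2}^2)$, where $\rho_0$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. Define
$$f_\delta(\phi)=L\phi+\rho(\phi)\big(\delta^{-1}f(\delta\phi)-L\phi\big)$$
on $\delta^{-1}U$, and set $f_\delta(\phi)=L\phi$ wherever $\|\phi\|_{L^2}>1$.

Since $\rho$ is smooth on $C_0$, the functional $f_\delta$ satisfies (H$_m$). Let $x_\delta(\phi)$ and $\Phi_\delta$ be the associated objects from Section 3. Equation (5) becomes
$$x=M_0A\phi+M_0KN_\delta(x), \tag{18}$$
where
$$N_\delta(x)(t)=\rho(x_t)\big(\delta^{-1}F_0(\delta x)-F_1(0)x\big)(t).$$

Let $1\le b\le m$, and view both factors of $N_\delta$ as maps $Y_b\to C^{b-1}(J)$. The first factor and its derivative are bounded on bounded sets. By (3), the second factor and its derivative tend to zero uniformly on bounded sets as $\delta\to0$. So $N_\delta$ and $DN_\delta$ tend to zero uniformly on bounded sets.

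If $\phi\in\mathcal T$ and $|P\phi|_m\le N$, then for small $\delta$ the contraction principle solves (18) in the closed unit ball about $M_0A\phi$ in $Y_m$. The derivative of the solution is
$$(\mathrm{id}-M_0K\,DN_\delta(x))^{-1}M_0A.$$
If $\phi\in\mathcal T$ and $|P\phi|_m\ge N$, then (17) shows that $x_\delta=M_0A$ on an $E_1$-neighborhood of $\phi$. Hence, uniformly for $\phi\in\mathcal T$,
$$|x_\delta(\phi)-M_0A\phi|_{Y_m}\to0,\qquad\|Dx_\delta(\phi)-M_0A\|_{\mathcal L(E_b,Y_b)}\to0. \tag{19}$$

By Theorem 3 with $l=1$, the map $G_\delta=\Phi_\delta(T,\cdot)-\Lambda$ satisfies (G1). Since $f_\delta(0)=0$ and $Df_\delta(0)=L$, the preceding paragraph gives (G2) and (G3) for small $\delta$. Let $u_n$ be given by Proposition 6.

**Invariance for all times.** Each $u_n(\zeta)=\Phi_\delta(T,u_{n-1}(\zeta))$ satisfies $x'=f_\delta(x_t)$ on $[-\varepsilon,0]$. So the functions $x_\delta(u_n(\zeta))$ fit together into an entire solution $x$ of that equation, with $x^{nT}=u_n(\zeta)$.

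For $0\le t\le T$, by (13), (19) and $\Lambda_tZ_c\subset Z_c$,
$$|Qx^{nT+t}|_m\le|Q\Lambda_tQu_n|_m+o(1)=o(1)\qquad(\delta\to0),$$
uniformly in $n$, $t$ and $\zeta$. Fix $\delta$ so small that the left side is at most $1$. Then $(x^{t+nT})_n$ is an orbit in $\mathcal T$ for every real $t$, and uniqueness gives
$$x^t=u_0(Px^t)\qquad(t\in\mathbb R). \tag{20}$$

**Assertions 1 and 2.** Put $\hat w=\delta\operatorname{res}u_0$. Choose an open neighborhood $V'$ of $0$ in $Z_c$ such that $\rho(\operatorname{res}u_0)=1$ on $V'$ and $P_c\hat w:V'\to V$ is a $C^m$ diffeomorphism. Define $w=\hat w\circ(P_c\hat w)^{-1}$. Assertion 1 follows from Proposition 6.

Let $\zeta\in V'$. By (20), for small $|t|$ the function $\delta x$ solves (1) and has its segments in $w(V)$. In particular, $w(V)\subset X_f$. The curve $\xi(t)=P_c(\delta x_t)$ satisfies
$$\dot\xi=P_c[w(\xi)']=g(\xi).$$
The field $g$ is $C^m$ because $w$ is $C^m$ into $C_1$.

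By uniqueness for this ordinary differential equation, each of its solutions arises locally in this way. The local solutions of (1) patch together, because $w(\xi(t))(\theta)$ is locally constant along the lines $t+\theta=\text{const}$. This proves assertion 2.

**Assertion 3.** Let $\mathcal N$ be small, and let $x$ be an entire solution with segments in $\mathcal N$. By (R), all $x^t/\delta$ are small in $E_m$. So $x/\delta$ solves the cutoff equation, and $(x^{t+nT}/\delta)_n$ is an orbit in $\mathcal T$ with center coordinates in $V'$. Uniqueness gives $x_t\in w(V)$.

**Assertion 4.** In this case $QE_m$ has an equivalent norm $|\cdot|_*$ in which $\|\Lambda\|_*<1$. Put $\Psi=\Lambda+G_\delta$. For $y\in E_m$, let $\tilde y=u_0(Py)$ and $e(y)=|y-\tilde y|_*$.

Let $y\in\mathcal T$. Since $\Psi\tilde y=u_0(P\Psi\tilde y)$, we have
$$\Psi y-u_0(P\Psi y)=\Lambda(y-\tilde y)+Q\big[G_\delta(y)-G_\delta(\tilde y)\big]+Q\big[u_0(P\Psi\tilde y)-u_0(P\Psi y)\big].$$
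Also, $P\Psi y-P\Psi\tilde y=P[G_\delta(y)-G_\delta(\tilde y)]$. By (13),
$$e(\Psi y)\le\big(\|\Lambda\|_*+C\operatorname{Lip}(G_\delta|_{\mathcal T})\big)\,e(y),$$
with $C$ independent of $\delta$. By (19), we may assume that $\delta$ was chosen so that this factor is less than $1$.

Let $x$ be a solution on $[0,t]$ with segments in a small $\mathcal N$. By (R), $x^s/\delta$ is small in $E_m$ for $mr+\varepsilon\le s\le t$. Iterating the last inequality gives $e(x^t/\delta)\le Ce^{-\gamma t}$ when $t\ge mr+\varepsilon$. Since $Px^t/\delta\in V'$, restriction to $[-r,0]$ gives the required estimate. For $t\le mr+\varepsilon$, it holds because $\mathcal N$ is bounded and $0\in w(V)$. ∎
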